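\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\proof{\noindent{\bf Proof.\ }}
\def\qed{~\hbox{$\Box$}\medskip}
\def\C{{\bf C}}
\def\Z{{\bf Z}}
\def\F{{\bf F}}
\def\T{{\mathbb T}}
\def\m{{\mathfrak m}}
\def\bb{{\mathfrak b}}
\def\jj{{\mathfrak j}}
\def\Syz{{\rm Syz}}

\begin{document}

\title{\bf Thom polynomials and incidence geometry:\\
the singularities $\Sigma^I(-)$ of order at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using von Staudt's ruler constructions and deformation to the normal cone,
we show that the method of Porteous and Ronga for Thom--Boardman
singularities of order at most two cannot be extended to any higher order.
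For many symbols of each order $\ge 3$, including all $\Sigma^{i,j,k}$ with
$k\ge3$ and $j$ large, every equivariant resolution has odd cohomology, and
the Schur expansion of the Thom polynomial depends on the characteristic of
the ground field. This holds in every relative dimension $\ell\ge 0$.
\end{abstract}

\section{Introduction}

Thom \cite{T} and Boardman \cite{B} sorted the singularities of maps into
classes $\Sigma^I$, indexed by symbols $I=(i_1\ge\dots\ge i_r)$; the number
$r$ is called the {\it order}. The founding problem of global singularity
theory is to find their {\it Thom polynomials}, which express the class of
the $\Sigma^I$-points of a general map in terms of Chern classes.

Porteous \cite{Po} solved this problem in order one, and Ronga \cite{Ro} in
order two (see also \cite{FK}). Each of them resolved the closure of
$\Sigma^I$ by a vector bundle over a product of flag varieties. Such a
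resolution has finitely many torus-fixed points and no odd cohomology. It
also gives the same polynomial over every field of characteristic $\ne2$.
Constructing explicit resolutions was seen early on as the crux of the
general problem (see the survey \cite{O}).

In higher orders, complete formulas exist for special symbols. Lascoux and
Pragacz \cite{LP} found the Schur expansion for $\Sigma^{1,1,1}=A_3$ in every
relative dimension. B\'erczi and Szenes \cite{BS} obtained explicit residue
formulas up to $A_6$, and Kazarian \cite{K} treated $\Sigma^{2,1,1}$,
$\Sigma^{2,2,1}$ and $\Sigma^{2,2,2}$. The general methods of \cite{BS},
\cite{FR}, \cite{K} reduce the problem to the class of an auxiliary singular
variety, which must then be found case by case.

We prove here that the break between orders two and three is intrinsic. Call
$I$ {\it admissible} if $r=3$ and $i_3\ge3$, or if $r\ge4$ and $i_r\ge2$. Fix
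$r$, and consider admissible symbols in any relative dimension $\ell\ge0$.

\begin{itemize}
\item[--] Once $i_2$ is large, any prescribed variety over a number field is
dominated by a component of the fixed locus of a torus, in {\it every}
equivariant resolution of $\overline{\Sigma^I}$. Hence no such resolution has
finitely many fixed points, and none is a vector bundle over a tower of
Grassmannians (Theorem \ref{T1} and Corollary \ref{C1}).

\item[--] For each prime $p>r$, once $i_2\ge C(r+\log p)\log p$, the Thom
polynomial in characteristic $p$ is strictly smaller, in the Schur basis,
than the complex one (Theorem \ref{T2}). Hence no formula for these Thom
polynomials is valid outside a fixed finite set of characteristics.
\end{itemize}

These are impossibility results; they give no new Schur expansions. They say
nothing about symbols with small $i_2$, symbols ending in $1$, or the symbols
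$(i,j,2)$.

Encoding equations by points and lines goes back to von Staudt, and its use
for moduli spaces is due to Mn\"ev \cite{Mn} and Vakil \cite{V}. The new
difficulty is that $\overline{\Sigma^I}$ is one prescribed irreducible
variety. A configuration must be placed on its boundary, and must occupy a
whole divisor there in order to affect the Thom polynomial. We encode the
configuration in the linear syzygies of a space of forms. We then immerse the
deformation to the normal cone of the scheme of syzygies, times a smooth
factor, as a piece of $\overline{\Sigma^I}$ of full dimension
(Proposition \ref{chart}).

\section{Reminder on Thom--Boardman singularities}

Fix $\ell\ge0$ and $I=(i_1\ge\dots\ge i_r\ge1)$. Put $i=i_1$ and $c=i+\ell$.
The {\it level} of the variable $x_a$, $1\le a\le i$, is the largest $m$ with
$a\le i_m$. Let $\jj$ be the ideal spanned by the monomials which, for some
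$m\le r$, have more than $m$ factors of level $\le m$. Set
$$
Q=\Z[x_1,\dots,x_i]/\jj=Q_0\oplus\dots\oplus Q_r,\qquad
\mu=\sum_{d\ge1}{\rm rk}\,Q_d .
$$
We keep this notation after a change of scalars, and we identify $Q$ with the
span of the monomials outside $\jj$. For $m<r$, let $\Theta_m$ be the span of
the monomials $M\ne1$ which have no factor of level $\le m$, and at most
$m'-m$ factors of level $\le m'$ for $m<m'\le r$. If $x$ has level $m$, these
are exactly the $M\ne 1$ with $x^mM\ne0$ in $Q$. Put
$$
\kappa=\sum_{m<r}(i_m-i_{m+1})\,{\rm rk}\,\Theta_m,\qquad \nu=c\mu-\kappa .
$$

Let ${\cal O}_n$ be the polynomial ring in $n$ variables truncated above
degree $r$, and $\m$ the ideal of the variables. The jet space is
$J(n)=\m^{\oplus(n+\ell)}$. It carries an action of $GL_n\times GL_{n+\ell}$,
whose diagonal torus is denoted by $\T$. Over an algebraically closed field,
define $Z^I(n)\subset J(n)$ as the closure of the set of $f$ for which
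${\cal O}_n/(f)$ surjects onto $Q$. For $n\ge i$, this set is swept out by
coordinate changes from the linear space of jets with components in
$\jj+(x_{i+1},\dots,x_n)$. So $Z^I(n)$ is irreducible. We use Mather's
description of $\Sigma^I$ \cite{Ma} and Boardman's codimension formula
\cite{B} in the following form.

\begin{theorem}\label{MB}
Over $\C$ and for $n\ge i$, the variety $Z^I(n)$ is the closure of
$\Sigma^I$, and its codimension is $\nu$.
\end{theorem}

\begin{lemma}\label{susp}
Let $J^\circ\subset J(n+1)$ consist of the jets whose last component $g$
satisfies $\partial g/\partial x_{n+1}(0)\ne0$. There is a torus-equivariant
isomorphism $J^\circ\cong J(n)\times O$ over $\Z$, with $O$ open in an affine
space. In every characteristic, it carries $Z^I(n+1)\cap J^\circ$ to
$Z^I(n)\times O$.
\end{lemma}
\proof
Use $x_1,\dots,x_n,g$ as coordinates and write the other components as
$\bar f(x)+gf_1(x,g)$. Send $f$ to $(\bar f;g,f_1)$. The jets $f$ and $\bar f$
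have the same local algebra.\qed

Let $\mathbb A=\{a_1,\dots,a_n\}$ and $\mathbb B=\{b_1,\dots,b_{n+\ell}\}$.
Give the monomial $\prod x_t^{d_t}$ in the $j$th component the weight
$\sum d_ta_t-b_j$. A $\T$-stable subscheme $Z\subset J(n)$ then has an
equivariant class $[Z]$, its multidegree. This class is additive over
top-dimensional components counted with multiplicity, and is constant in flat
families. If $Z\neq\emptyset$, it takes a positive value when all the weights
are positive \cite[Ch.~8]{MS}.

By Lemma \ref{susp}, setting $a_{n+1}=b_{n+\ell+1}$ in $[Z^I(n+1)]$ gives
$[Z^I(n)]$. By Stembridge's theorem \cite{St}, there is therefore a unique
combination of Schur functions
$$
{\cal T}^I_p=\sum_\lambda \alpha_\lambda S_\lambda
$$
whose value at $\mathbb A-\mathbb B$ is $[Z^I(n)]$ for all $n$. This is the
{\it Thom polynomial in characteristic $p$}; the classical one is
${\cal T}^I_0$. It is evaluated on a map $f:X\to Y$ at $T^*X-f^*T^*Y$.

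The positivity argument of Pragacz and Weber \cite{PW} works in every
characteristic.

\begin{lemma}\label{pos}
If $Z\subset J(n)$ is a nonempty $GL_n\times GL_{n+\ell}$-stable subvariety,
then $[Z]|_{\mathbb B=0}$ is a nonzero combination of the
$S_\lambda(\mathbb A)$ with nonnegative coefficients.
\end{lemma}
\proof
Let ${\cal E}$ be the universal quotient of rank $n$ on a large Grassmannian.
Then $Z$ defines a cone in the globally generated bundle
$\bigoplus_{d=1}^r(S^d{\cal E})^{\oplus(n+\ell)}$. Its intersection with the
zero section is represented by a nonnegative cycle \cite[Theorem 12.1]{F},
so it is a nonnegative combination of the Schubert classes
$S_\lambda({\cal E})$. Setting all $a_t=1$ shows that it is nonzero.\qed

\section{Reminder on ruler constructions}

Let $G$ be a vector space of dimension $\ge3$ over a field $K$. A
{\it configuration} is a finite list $(G_e)_{e\in E}$, with repetitions
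allowed, of subspaces of $G$ of dimension $1$ ({\it points}) or $2$
({\it lines}). It is {\it saturated} if each point is listed at least twice
and each line contains three distinct listed points.

For $K=\C$, a {\it deformation} is a nearby list $(G'_e)$ with
$\dim(G'_e+G'_f)=\dim(G_e+G_f)$ for all $e,f$. For $K=\F_p$, let $\Lambda$ be a
discrete valuation ring whose residue field contains $K$. A {\it lift} to
$\Lambda$ is a list of direct summands
$\widetilde G_e\subset\Lambda^{\dim G}$ reducing to the $G_e$, such that
$G_e\subset G_f$ implies $\widetilde G_e\subset\widetilde G_f$.

\begin{lemma}[von Staudt]\label{vS}
(i) For each prime $p$ there is a saturated configuration over $\F_p$, with
$O(\log p)$ members, which has no lift to any $\Lambda$ of characteristic $0$.

(ii) Let $X$ be an irreducible complex variety defined over a number field.
There are a complex configuration, whose size depends only on $X$, and a
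rational map from the space of lists to an affine space, regular at this
configuration, with the following property. It sends the deformations in any
small neighbourhood onto a Zariski dense subset of a variety birational to $X$.
\end{lemma}
\proof
Work in a projective plane inside ${\bf P}(G)$. Start from the frame formed
by $(0,0)$, $(1,1)$ and the points at infinity of the two axes. Joins and
meets give the axes, the lines $x=1$ and $y=1$, the points $(1,0)$ and
$(0,1)$, and the point at infinity in the direction $(1,-1)$.

Projection in this direction exchanges $(b,0)$ and $(0,b)$, and sends $(a,b)$
to $(a+b,0)$. The line through $(0,0)$ and $(1,b)$ meets $x=a$ at $(a,ab)$.
Thus $(a+b,0)$ and $(ab,0)$ are obtained from $(a,0)$ and $(b,0)$ in a bounded
number of steps. In every characteristic, each step joins two distinct points
or intersects two distinct lines.

List everything used in such a construction. In a lift or a deformation the
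frame stays coplanar, because two of its lines meet at $(1,0)$. It therefore
defines coordinates, and in these coordinates every step is forced.

(i) Construct $(p,0)$ by at most $2\log_2p$ additions, and saturate. Over
$\F_p$ this point equals $(0,0)$, so a lift forces $p=0$ in $\Lambda$.

(ii) The variety $X$ is birational to a component $X'$ of a hypersurface
$F^+=F^-$, where $F^\pm$ have nonnegative integer coefficients. Choose
$a=(a_t)\in X'$ generic over $\overline{\bf Q}$. List the points $(a_t,0)$ and
the constructions of $(F^\pm(a),0)$. The rational map projects $G$ to the
chosen plane and reads off the $a_t$ with respect to the frame. A deformation
gives a solution of $F^+=F^-$ near $a$, that is, a point of $X'$. Conversely,
every nearby point of $X'$ gives a deformation, since an incidence which
holds at a generic point holds on all of $X'$.\qed

\section{Main results and their proofs}

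\begin{theorem}\label{T1}
Let $r\ge3$, and let $X$ be an irreducible complex variety defined over a
number field. There is $j_0=j_0(X,r)$ with the following property. Let $I$ be
admissible of order $r$ with $i_2\ge j_0$, and let $\ell\ge0$, $n\ge2i_1$. Let
$\pi:M\to Z^I(n)$ be a proper surjective $\T$-equivariant morphism from a
smooth irreducible complex variety. Then, for some subtorus $\T'\subset\T$, a
component of $M^{\T'}$ has a dominant rational map to $X$.
\end{theorem}

\begin{theorem}\label{T2}
There is an absolute constant $C$ with the following property. Let $I$ be
admissible of order $r$, let $\ell\ge0$, and let $p>r$ be a prime with
$$
i_2\ge C\,(r+\log p)\log p .
$$
Then ${\cal T}^I_p$ has degree $\nu$, and ${\cal T}^I_0-{\cal T}^I_p$ is a
nonzero combination of Schur functions with nonnegative coefficients.
\end{theorem}

Both theorems come from one construction. Let $V$ be the span of
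$x_1,x_2,x_3$ if $r=3$, and of $x_1,x_2$ if $r\ge4$. By admissibility, these
variables have level $r$. The space $G=S^{r-2}V$ has dimension at least $3$.
Fix a configuration $(G_e)_{e\in E}$ in $G$, with $N$ members, over $K=\C$ or
$K=\F_p$, $p>r$. Assume that
\begin{equation}\label{size}
i_2\ge(N+5)\,w_0,\qquad\hbox{where } w_0=2N+r+3 .
\end{equation}
Among $x_4,\dots,x_{i_2-1}$ choose distinct variables $y_e$, $e\in E$, and let
$Y$ be their span. Put
$$
W=S^{r-1}V\oplus\bigoplus_{e\in E}y_eG_e\ \subset Q_{r-1},\qquad
w=\dim W\le w_0 .
$$
Let $q_0$ be a column formed by bases of these summands, beginning with
$x_1^{r-1}$ and $x_1^{r-2}x_2$. Let $\Syz\subset Q_1^w$ be the space of rows
$l$ with $lq_0=0$, and put $\sigma=\dim\Syz$.

The product of any variable with a monomial of $S^{r-1}V\oplus YG$ is nonzero
in $Q$. Hence $\Syz$ can be computed in the polynomial ring, and
$\Syz\subset(V+Y)^w$. In particular $\sigma\le(N+3)w_0$. Let $B_0$ be a
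$\sigma\times w$ matrix whose rows form a basis of $\Syz$, homogeneous in each
$y_e$, with first row $(x_2,-x_1,0,\dots,0)$.

\begin{lemma}\label{rigid}
Let $\psi\in Q_d^w$ satisfy $B_0\psi=0$. If $d<r-1$, then $\psi=0$. If $d=r-1$,
then $\psi$ is a scalar multiple of $q_0$.
\end{lemma}
\proof
View $\psi$ as a linear map $W\to Q_d$ which respects the linear syzygies. In
degrees $\le r$, the algebra $Q$ agrees with the free $S^\bullet V$-module on
its monomials not involving $V$. We have $v'\psi(vg)=v\psi(v'g)$ for
$v,v'\in V$ and $g\in G$. So $\psi(M)/M$ is the same for all monomials $M$ of
$S^{r-1}V$. Taking $M=x_1^{r-1}$ and $M=x_2^{r-1}$ shows that this quotient has
no denominator. Its degree is $d-r+1$, so it is zero for $d<r-1$ and a scalar
for $d=r-1$. The relations $x_1\psi(y_eg)=y_e\psi(x_1g)$, $g\in G_e$, determine
$\psi$ on the rest of $W$.\qed

Choose $w$ further variables $h_1,\dots,h_w$ among $x_4,\dots,x_{i_2-1}$. Call
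the $y_e$ and the $h_b$ {\it special}, and put $x_*=x_{i_2}$. Consider the
following elements of $\jj$:
\begin{itemize}
\item[--] for each $m<r$, the sum of $x^{m+1}$ over the non-special variables
$x$ of level $m$;
\item[--] for each special variable $x$ of level $m<r$, the power $x^{m+1}$,
except that we take $x_*^2y_e$ if $x=y_e$ has level $2$. (In that case $x_*$
has level $2$ too.)
\end{itemize}
There are at most $2w_0\le c-\sigma$ of them. Complete them by zeros to a
column $g_0$ of length $c-\sigma$.

Now take $n=i+w$, with variables $x_1,\dots,x_i$ and a column
$u=(u_1,\dots,u_w)$. Let $H_0$ be the $w\times w$ matrix with first row
$(h_1,\dots,h_w)$ and all other rows zero. We shall study $Z^I(n)$ near the jet
$$
f_0=(H_0u-q_0,\ \ B_0u,\ \ g_0).
$$
Let $U$ be the span of the $u_b$, and put
$\bb=(u)^2+(u)\m^2+\jj\,{\cal O}_n$. Then
\begin{equation}\label{dec}
\m/\bb=U\oplus Q_1U\oplus Q_1\oplus\dots\oplus Q_r .
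\end{equation}

We define a parameter scheme $P$ over $\Z$. Consider quadruples
$(q,B,s,\gamma)$, where $q\in Q_{r-1}^w$, $B$ is a $\sigma\times w$ matrix over
$Q_1$, $s$ is a scalar, and $\gamma\in Q_r^\sigma$. Let $D$ be the closure of the
locus
$$
s\ne0,\qquad s\gamma=Bq .
$$
This integral scheme is the deformation to the normal cone of $\{Bq=0\}$
\cite[Ch.~5]{F}. If $Bq=0$ over some field, then $(q,B,0,0)\in D$, since it is
the limit of $(q,B,s,0)$. The other parameters are:
\begin{itemize}
\item[--] $T\in GL_w$ with $T_{11}=1$, a $w\times w$ matrix $H$ over $Q_1$, and
$\rho\in Q_r^w$;
\item[--] columns $b',b'',b'''$ over $\bb$, of lengths $w$, $\sigma$, $c-\sigma$;
\item[--] scalar matrices $\beta,\beta',\beta''$, of sizes $\sigma\times w$,
$(c-\sigma)\times w$, $(c-\sigma)\times\sigma$;
\item[--] a matrix $\eta$ with $c-\sigma$ rows, each in a fixed complement of
$\Syz$ in $Q_1^w$;
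\item[--] an invertible substitution $\varphi$: $u\mapsto u+\alpha$,
$x\mapsto x+\theta_x$.
\end{itemize}
In the last item, $\alpha\in(Q_1\oplus\dots\oplus Q_{r-2})^w$. For $x$ of level
$m$, we require $\theta_x=0$ if $m=r$, $\theta_x\in\Theta_m$ if $1<m<r$, and
$\theta_x\in\Theta_1'\oplus U$ if $m=1$, where $\Theta'_1$ is a fixed complement
of $W$ in $\Theta_1$. Both complements are chosen to be coordinate subspaces,
so they are defined over $\Z$.

Thus $P$ is open in the product of $D$ with an affine space. Define
$\Psi:P\to J(n)$ by
$$
f'=T(su-q)+Hu+\rho+b',\qquad f''=Bu-\gamma+b'',
$$
$$
\Psi=\bigl(f',\ \ f''+\beta f',\ \ b'''+(\beta'+\eta)f'+\beta''f''\bigr)
\circ\varphi .
$$
Let $P_0\in P(K)$ be the point with $(q,B,s,\gamma)=(q_0,B_0,0,0)$, $T=1$,
$H=H_0$, $b'''=g_0$, and all other parameters zero. Then $\Psi(P_0)=f_0$.

\begin{proposition}\label{chart}
(i) In every characteristic, $\Psi$ maps the locus $s\ne0$ into $Z^I(n)$.

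(ii) The relative dimension of $P$ over $\Z$ is $\dim J(n)-\nu$.

(iii) The morphism $\Psi$ is unramified at $P_0$.
\end{proposition}
\proof
(i) Consider the surjection ${\cal O}_n\to Q$ given by
$$
x\mapsto x,\qquad u\mapsto s^{-1}q-s^{-1}T^{-1}(s^{-1}Hq+\rho).
$$
It kills $\bb$, because $2(r-1)>r$. It also kills $f'$ and $f''$.

(ii) The parameters $D,T,H,\rho,\alpha$ contribute $w(\mu+w+iw)+\sigma iw$. The
matrices $\beta,\beta'$ contribute $cw$, the matrices $\beta'',\eta$ contribute
$(c-\sigma)iw$, and $\theta$ contributes $\kappa$. The columns $b',b'',b'''$
contribute $(w+c)\dim\bb$. By (\ref{dec}), we have
$\dim J(n)=(w+c)(\dim\bb+\mu+w+iw)$. The difference is $c\mu-\kappa$.

(iii) Take a Zariski tangent vector to $P_K$ at $P_0$ in the kernel of
$d\Psi$. We must show that it is zero. We mark its components by dots, but
omit the dots on $\alpha,\theta,\beta,\beta',\beta'',\eta$. The equation
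$s\gamma=Bq$ gives
\begin{equation}\label{tan}
\dot Bq_0+B_0\dot q=0 .
\end{equation}
We examine the three blocks of $d\Psi$ modulo $\bb$, using (\ref{dec}).

\smallskip
{\it The third block.} Writing $\theta=\sum\theta_x\partial_x$, we have
\begin{equation}\label{third}
\theta(g_0)+\beta'(H_0u-q_0)-\eta q_0+\beta''B_0u=0 .
\end{equation}
So the $Q$-component of each entry of $\theta(g_0)$ lies in $W+Q_1W$. A monomial
occurring in $W+Q_1W$ has at most two factors outside $V$, and at most one
outside $V+Y$.

Let $x$ have level $m$, $1<m<r$, and suppose that $x$ is not a $y_e$ of
level~$2$. Then $x$ contributes $(m+1)x^m\theta_x$ to an entry of $\theta(g_0)$,
and $m+1$ is invertible in $K$. The monomials $x^mM$, $M\in\Theta_m$, are nonzero
in $Q$. They are distinct for distinct pairs $(x,M)$, and they do not occur in
$W+Q_1W$. Hence $\theta_x=0$. If $y_e$ has level $2$, we now know that
$\theta_{x_*}=0$, and the same argument applies to
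$\theta(x_*^2y_e)=x_*^2\theta_{y_e}$.

For level $1$, write $\theta_x=\theta'_x+\theta''_x\in\Theta'_1\oplus U$. From
$\sum x\theta'_x\in W+Q_1W$ we get $\theta_x'\in W$, so $\theta_x'=0$. Then the
corresponding row of $\beta'$ vanishes. Therefore $\sum x\theta''_x$ is a linear
combination of the entries of $B_0u$. These involve no variable of level $1$,
so $\theta_x''=0$.

Thus $\theta=0$. Now (\ref{third}) gives $\beta'=0$, $\eta=0$ and $\beta''=0$.

\smallskip
{\it The second block.} Here
$\dot Bu-\dot\gamma+\beta(H_0u-q_0)+B_0\alpha=0$, that is,
\begin{equation}\label{second}
\dot\gamma=0,\qquad \dot B=-\beta H_0,\qquad B_0\alpha=\beta q_0 .
\end{equation}
So $B_0$ kills the parts of $\alpha$ of degree $<r-2$. It also kills the part of
$\alpha$ made of monomials with a factor outside $V+Y$. By Lemma \ref{rigid},
$\alpha$ has degree $r-2$ and involves only $V$ and $Y$.

\smallskip
{\it The first block.} Here
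$\dot su-\dot Tq_0-\dot q+\dot Hu+\dot\rho+H_0\alpha=0$. So $\dot s$, $\dot H$,
$\dot\rho$ vanish, and $\dot q=H_0\alpha-\dot Tq_0$. Equation (\ref{tan}) becomes
\begin{equation}\label{first}
B_0H_0\alpha-\beta H_0q_0=B_0\dot Tq_0 .
\end{equation}
The first entry on the left is $\sum_bh_b(x_2\alpha_b-\beta_{11}q_{0,b})$, and no
$h_b$ occurs on the right. So each summand vanishes in $Q$. Let $\alpha'$ be the
part of $\alpha$ of degree $\le1$ in $Y$. Multiplication by $h_b$ is injective on
$S^{r-1}V\oplus YG$, whence
$$
x_2\alpha'_b=\beta_{11}q_{0,b}\qquad\hbox{for all } b .
$$
Since $q_{0,1}=x_1^{r-1}$, we get $\beta_{11}=0$, and then $\alpha'=0$.

In the last equation of (\ref{second}), all monomials on the left now have
degree $\ge2$ in $Y$, and those on the right have degree $\le1$. So both sides
vanish. This gives $\beta=0$, and $\alpha=0$ by Lemma \ref{rigid}. By
(\ref{first}) and the same lemma, $\dot T$ is scalar. As $T_{11}=1$, it is zero.
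Hence $\dot q=0$ and $\dot B=0$. Only $\dot b',\dot b'',\dot b'''$ remain, and
$d\Psi$ is the identity on them.\qed

\noindent{\bf Proof of Theorem \ref{T1}.}
Take the configuration of Lemma \ref{vS}(ii), and let $j_0$ be the bound in
(\ref{size}). Suppose first that $n=i+w$.

Let $\T'$ be a torus with a basis of characters $\chi$, $\chi_*$, $\delta$ and
$\chi_e$, $e\in E$. Give the variables of $V$ the weight $\chi$, give $y_e$ the
weight $\chi_e$, and give the other non-special $x_a$ the weight $\chi_*$. Let
$\omega_b$ be the weight of $q_{0,b}$. Give $u_b$ the weight $\omega_b+\delta$, and
$h_b$ the weight $\omega_1-\omega_b-\delta$. All components of $f_0$ are then
homogeneous. This identifies $\T'$ with a subtorus of $\T$ fixing $f_0$. The
torus $\T'$ acts on $P$ by rescaling the parameters, $\Psi$ is equivariant, and
$s$ has weight $\pm\delta$.

At a fixed point of $P$ near $P_0$ we have $s=0$, and so $Bq=0$. Moreover $q_b$
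has weight $\omega_b$, so $q$ is a basis of a space
$W'=S^{r-1}V\oplus\bigoplus y_eG'_e$. Up to a constant, $\dim Q_1W'$ is the sum
of the numbers $\dim(G'_e+G'_f)$ over unordered pairs. Each of these is lower
semicontinuous. Hence $W'$ has $\sigma$ independent linear syzygies exactly when
$(G'_e)$ is a deformation of $(G_e)$. So each fixed point near $P_0$ gives a
deformation. Conversely, every small deformation arises in this way: choose
homogeneous $q$ and $B$ near $q_0$ and $B_0$, and keep the other coordinates
of $P_0$.

The list $(G'_e)$ can be read from the jet. Indeed, set to zero all variables
outside $V+Y$. At a fixed point, the weights force $\varphi$ to be the identity
on this subspace, and the first block of $\Psi$ restricts to $-Tq$, where $T$
preserves weights. By Lemma \ref{vS}(ii), we obtain a rational map $\zeta$ on
$J(n)^{\T'}$, regular at $f_0$, such that $\zeta\circ\Psi$ sends the fixed points
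near $P_0$ onto a Zariski dense subset of a variety $X'$ birational to $X$.

By Proposition \ref{chart} and Theorem \ref{MB}, $\Psi$ embeds an analytic
neighbourhood $P'$ of $P_0$ as a union of irreducible components of
$Z^I(n)\cap\Omega$, for some open $\Omega\ni f_0$. Since $\Psi|_{P'}$ is injective,
a point of $P'$ is fixed if and only if its image is. Each connected component
of the manifold $\pi^{-1}(\Omega)$ maps into an irreducible component of
$Z^I(n)\cap\Omega$. Let $M'$ be the union of those which map into $\Psi(P')$. As
$\pi$ is proper and surjective, $\pi(M')=\Psi(P')$.

The fibre of $M'$ over a fixed point is a union of connected components of a
complete $\T'$-variety, so it contains a fixed point. Hence $\zeta\circ\pi$ maps
the open subset $M'\cap M^{\T'}$ of the smooth variety $M^{\T'}$ onto a Zariski
dense subset of $X'$. One of the finitely many components of $M^{\T'}$
therefore dominates $X'$.

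Finally, $2i\ge i+w$. For larger $n$, use Lemma \ref{susp} to replace $P$ by its
product with open subsets of affine spaces, and let $\T'$ act trivially on the
new variables and components. The same argument applies.\qed

\begin{corollary}\label{C1}
Fix $r\ge3$ and $g\ge1$. If $i_2$ is large enough, every $M$ as in Theorem
\ref{T1} has infinitely many $\T$-fixed points, and
$\dim H^{\rm odd}(M,{\bf Q})\ge2g$. In particular, $M$ is not a vector bundle
over a tower of Grassmann bundles.
\end{corollary}
\proof
Take for $X$ a smooth projective curve of genus $g$ over ${\bf Q}$, and let $F$
be the component given by the theorem. Since $F$ is smooth, its map to $X$ is
a morphism, and $H^1(X)\to H^1(F)$ is injective. The localization theorem gives
$\dim H^{\rm odd}(M)\ge\dim H^{\rm odd}(M^{\T'})\ge2g$.

The map $F\to X$ is constant on the closures of $\T$-orbits, which are rational
varieties. Each such closure meets the complete variety $\pi^{-1}(0)$, so it
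contains a $\T$-fixed point. Thus $F^{\T}$ has dense image in $X$.\qed

For Theorem \ref{T2} we need to control all lifts of $(q_0,B_0)$, and not only
the homogeneous ones. The following proposition is proved in the Appendix.

\begin{proposition}\label{lift}
Let $K=\F_p$ and let the configuration be saturated. Let $\Lambda$ be a complete
discrete valuation ring of residue characteristic $p$. If $(q_0,B_0)$ lifts to
a solution of $Bq=0$ over $\Lambda$, then the configuration lifts to $\Lambda$.
\end{proposition}

\noindent{\bf Proof of Theorem \ref{T2}.}
Take the configuration of Lemma \ref{vS}(i). For a suitable $C$, the
hypothesis implies (\ref{size}). Let $n=i+w$ and $d=\dim J(n)-\nu$, and work
over $\Z_{(p)}$. Let ${\cal Z}\subset J(n)$ be the closure of the characteristic
zero variety $Z^I(n)$. It is flat, so its geometric special fibre ${\cal Z}_p$
has pure dimension $d$ and class ${\cal T}^I_0(\mathbb A-\mathbb B)$.

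Write $Z_p$ for $Z^I(n)$ in characteristic $p$. Coordinate changes lift to
characteristic zero, and so do jets with components in a monomial ideal.
Hence $Z_p\subset{\cal Z}_p$. The locus $s\ne0$ in $P_{\F_p}$ is irreducible of
dimension $d$ and has $P_0$ in its closure. By Proposition \ref{chart},
$\dim Z_p=d$. So $Z_p$ is a component of ${\cal Z}_p$, and ${\cal T}^I_p$ has
degree $\nu$.

We now find a second component. Let $\Delta$ be a component of the divisor
$\{s=0\}\subset P$ through $P_0$. We have $Bq=0$ on $\Delta$. If the generic point
of $\Delta$ had characteristic zero, there would be a complete discrete
valuation ring $\Lambda$ of characteristic zero and a $\Lambda$-point of $\Delta$
centred at $P_0$. This contradicts Proposition \ref{lift}. Hence $\Delta$ is a
component of $P_{\F_p}$, of dimension $d$.

Since $P$ is integral, $\Psi(P)\subset{\cal Z}$. By Proposition \ref{chart}(iii),
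$\Psi(\Delta)$ has dimension $d$. All jets in $\Psi(\Delta)$ have zero linear part,
whereas a general jet of $Z_p$ has rank $w>0$. So ${\cal Z}_p$ has a component
other than $Z_p$. By Lemma \ref{susp}, the same holds for every $n\ge i+w$.

For these $n$, the polynomial $({\cal T}^I_0-{\cal T}^I_p)(\mathbb A-\mathbb B)$
is therefore the class of a nonzero effective cycle. Its components are stable
under the connected group $GL_n\times GL_{n+\ell}$. For $n\ge\nu$, the
$S_\lambda(\mathbb A)$ of degree $\nu$ are linearly independent, and Lemma
\ref{pos} completes the proof.\qed

\begin{corollary}
Under the hypotheses of Theorem \ref{T2}, consider a general morphism
${\bf P}^\nu\to{\bf P}^{\nu+\ell}$ given by forms of degree $e>r$. The number of
points at which its jet lies in $Z^I$ is finite, and is strictly smaller in
characteristic $p$ than in characteristic zero.
\end{corollary}
\proof
Evaluation of $r$-jets is a smooth map on this family. So the set is finite,
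and its points, counted with positive multiplicities, represent the Thom
polynomial. In characteristic zero the multiplicities are $1$, by generic
smoothness. By the Euler sequences, the Thom polynomial is evaluated by taking
$n=\nu+1$, all $a_t=-1$, and all $b_j=-e$. The weights of $J(n)$ become
$e-1,\dots,e-r$, which are positive. So the effective cycle above has a
positive value.\qed

\begin{remark}\rm
Suppose that a resolution of $Z^I(n)$, $n\ge2i$, extends to a flat
$\Z_{(p)}$-scheme, proper over $J(n)$, with geometrically irreducible special
fibre. Then ${\cal Z}_p$ is irreducible. By the proof above, for admissible
symbols of a fixed order $r$, no resolution extends in this way at any prime
with $r<p\le\exp(c_r\sqrt{i_2})$, where $c_r>0$ depends only on $r$.
\end{remark}

\section{Appendix: Lifting syzygies}

We prove Proposition \ref{lift}. Let $\varpi$ be a uniformizer of $\Lambda$. We
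write $V,Y,G$ also for the corresponding free $\Lambda$-modules. Over the residue
field, put
$$
L=\bigoplus_e y_eG_e\subset Y\otimes G,\qquad
YL=\bigoplus_{\{e,f\}}y_ey_f(G_e+G_f)\subset S^2Y\otimes G,
$$
where $e=f$ is allowed in the second sum.

\begin{lemma}
There is a direct summand $\widetilde L\subset Y\otimes G$ over $\Lambda$, reducing
to $L$, with ${\rm rk}\,Y\widetilde L\le\dim YL$.
\end{lemma}
\proof
The variables of $Y$ have level $\ge2$. So, setting the other variables to
zero, we map $Q$ onto the polynomial ring in $V$ and $Y$ modulo $(Y)^3$ and all
forms of degree $>r$. We work in this quotient. Its part of degree $r$ is
$$
R\oplus(S^2Y\otimes G),\qquad\hbox{where } R=S^rV\oplus Y\,S^{r-1}V,
$$
and $(V+Y)W=R\oplus YL$ over the residue field.

Let $\widetilde W$ be the span of the entries of $q$. The rows of $B$ are $\sigma$
independent syzygies, so
$$
{\rm rk}\,(V+Y)\widetilde W\le\dim R+\dim YL .
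$$
By Nakayama's lemma, $(V+Y)\widetilde W$ projects onto $R$. Hence its
intersection with $S^2Y\otimes G$ has rank at most $\dim YL$. Similarly,
$\widetilde W$ projects onto $S^{r-1}V$. The kernel $\widetilde W'$ projects
isomorphically onto a direct summand $\widetilde L\subset Y\otimes G$ reducing to
$L$. Since $(Y)^3=0$, we have $Y\widetilde L=Y\widetilde W'$, which lies in the
intersection just considered.\qed

It follows that $Y\widetilde L$ is a direct summand. Any of its elements which
reduce to a basis of $YL$ form a basis of it.

\begin{lemma}
After a change of basis of $Y$ congruent to the identity modulo $\varpi$, we have
$\widetilde L=\bigoplus y_e\widetilde G_e$, for some direct summands
$\widetilde G_e\subset G$ reducing to the $G_e$.
\end{lemma}
\proof
Suppose that, for some $\widetilde G_e$ and some linear maps
$\Phi_{ef}:\widetilde G_e\to G$, the module $\widetilde L$ is spanned by the
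elements
$$
n_e(v)=y_ev+\varpi^m\sum_{f\ne e}y_f\Phi_{ef}(v),\qquad v\in\widetilde G_e .
$$
This holds for $m=1$. We shall pass from $m$ to $m+1$ by changes which are
trivial modulo $\varpi^m$. Since $\Lambda$ is complete, this proves the lemma.

Choose a basis $(z_t)$ of $Y\widetilde L$ consisting of products $y_an_b(v)$. Let
$g\ne e$, and let $v\in\widetilde G_e$, $v'\in\widetilde G_g$ have the same
reduction. The element $z=y_gn_e(v)-y_en_g(v')$ vanishes modulo $\varpi$, so
$z=\sum c_tz_t$ with all $c_t\in\varpi\Lambda$.

Delete the $y_ey_g$-component on both sides of this equation. The left side
becomes $\varpi^mz'$ for some $z'$. The terms $c_tz_t$ with $\{a,b\}=\{e,g\}$ become
divisible by $\varpi^{m+1}$. The other $z_t$ stay independent modulo $\varpi$, so
their coefficients are divisible by $\varpi^m$. Therefore $z'$ reduces to an
element of $YL$. For $f\ne e$, the coefficient of $y_gy_f$ in $z'$ is
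$\Phi_{ef}(v)$. Thus the reduction $\phi:G_e\to G/G_f$ of $\Phi_{ef}$ satisfies
$$
\phi(G_e\cap G_g)\subset(G_f+G_g)/G_f\qquad\hbox{for all } g\ne e .
$$

Taking $g=f$, we see that $\phi$ kills $G_e\cap G_f$. Next take for $G_g$ the
listed points contained in $G_e$; if $G_e$ is itself a point, take its second
copy. We see that $\phi$ is an endomorphism of $G_e/(G_e\cap G_f)$ which preserves
the images of these points. If this quotient has dimension $2$, saturation
gives three distinct eigenlines. So in every case $\phi$ is a scalar.

Consequently
$\Phi_{ef}(v)\equiv\lambda_{ef}v+\psi_{ef}(v)\pmod\varpi$, for some
$\lambda_{ef}\in\Lambda$ and linear maps
$\psi_{ef}:\widetilde G_e\to\widetilde G_f$. Put
$$
y'_e=y_e+\varpi^m\sum_{f\ne e}\lambda_{ef}y_f,\qquad
n'_e(v)=n_e(v)-\varpi^m\sum_{f\ne e}n_f(\psi_{ef}(v)).
$$
The $n'_e(v)$ span $\widetilde L$, and $n'_e(v)\equiv y'_ev\pmod{\varpi^{m+1}}$.
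Absorbing the $y_e'$-component of the error into $\widetilde G_e$ completes the
step.\qed

We now have
$Y\widetilde L=\bigoplus y_ey_f(\widetilde G_e+\widetilde G_f)$. Each summand has
rank at least $\dim(G_e+G_f)$, and the total rank is at most $\dim YL$. So
equality holds for every pair $e,f$. In particular, $G_e\subset G_f$ implies
$\widetilde G_e\subset\widetilde G_f$. Thus $(\widetilde G_e)$ is a lift, and
Proposition \ref{lift} follows.\qed

\noindent{\bf Note.}
The closest earlier results concern Hilbert and Quot schemes. Erman \cite{E}
and Schmiermann \cite{S} proved Murphy's law for their torus-fixed loci.
Jelisiejew \cite{J} found components of Hilbert schemes of points which exist
only in characteristic $p$, and Farkas, Pandharipande and Sammartano
\cite{FPS} found irrational components. These works suggested the kinds of
pathology sought here. They do not place them on a prescribed orbit closure,
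as the study of Thom polynomials requires. Second-order singularities in
positive characteristic were studied by Braune \cite{Br}.

\end{document}
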